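\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Stab}{Stab}

\title{Elections with few paradoxes are decided by adding scores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maskin's modified independence condition (MIIA) lets the comparison of two candidates depend on the gap between them on each ballot. The known characterisations of the Borda rule by this condition require that no election ever produces a paradox. We prove a quantitative characterisation which is uniform in the number of voters and assumes no anonymity, neutrality, monotonicity or Pareto condition. It holds for every independence condition under which overlapping pairs of candidates have no information in common. A rule which rarely produces a paradox is close to one which never does. In the latter rule, once the ballots of a bounded committee are fixed, the candidates fall into tiers, and any three in the same tier are ranked by adding scores.

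For Arrow's condition this gives Mossel's quantitative Arrow theorem. For MIIA with four or more candidates, it shows that a rule with few paradoxes, no powerful voter and no foregone comparison is close to a weighted Borda rule with handicaps. If even two gaps are made indistinguishable, impossibility returns.

We also prove an exact result: with four or more candidates and sufficiently many voters, every neutral MIIA social welfare function with transitive anonymity is an unweighted Borda rule.
\end{abstract}

\section{Introduction}

Our notation is adapted from Gendler \cite{G2}. There is a finite set $V$ of $n$ voters and a set $C=\{c_1,\dots,c_k\}$ of $k\ge3$ candidates. Ballots come from a finite set $\Omega$, and an election is an element $e\in\Omega^V$. The main example is the unrestricted domain, where $\Omega=\mathfrak R$ consists of all bijections $r:C\to\{0,\dots,k-1\}$, higher values being better. The \emph{gap} $r(c_i)-r(c_j)$ then lies in $D_k=\{\pm1,\dots,\pm(k-1)\}$. Another example is the Condorcet cycle domain, where $k=3$ and $\Omega$ consists of the three cyclic shifts of $c_1c_2c_3$.

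A comparison of two candidates ends in a win $W$, a tie $T$ or a loss $L$. We identify these with $1,0,-1$ and write $\varphi:\R\to\{W,T,L\}$ for the sign function. A \emph{rule} is a family of functions $f_{i,j}=-f_{j,i}:\Omega^V\to\{W,T,L\}$. Three results are \emph{consistent} if they include both $W$ and $L$, or are all $T$. An election is a \emph{paradox} if $f_{i,j},f_{j,l},f_{l,i}$ are inconsistent there for some three candidates. A rule without paradoxes assigns a weak ordering of $C$ to each election, and is called a social welfare function (SWF).

In a random election the ballots are drawn independently from a fixed distribution $\mu$ on $\Omega$, which may be any distribution of full support. Two rules are \emph{$\eps$-close} if, with probability at least $1-\eps$, they agree on all comparisons.

\subsection{Summary of results}

Arrow \cite{arrow} showed that a Paretian SWF is dictatorial if $f_{i,j}$ sees only the signs of the gaps (IIA). Kalai \cite{kalai} showed, for neutral rules, that tolerating a few paradoxes does not help. Mossel \cite{mossel} removed neutrality, Keller \cite{keller} found essentially the best bounds, and Mossel, Oleszkiewicz and Sen \cite{MOS} treated general $\mu$.

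Maskin \cite{maskin} proposed to let $f_{i,j}$ see the gaps themselves (MIIA), and characterised the Borda rule by this and further axioms. Gendler found that anonymous, neutral MIIA SWFs can be far from Borda when $k=3$ \cite{G1}, but are Borda for finite electorates when $k\ge4$ \cite{G3}. On the Condorcet cycle domain he weakened anonymity to transitive anonymity \cite{G2}. This still forces a Borda rule when $3$ divides $n$, but not for other large $n$. These results assume symmetry among voters and candidates, and the complete absence of paradoxes.

Our main result, Theorem \ref{main}, describes all rules with few paradoxes, without any symmetry. It applies to every \emph{connected} independence condition. This class, defined in section \ref{conditions}, contains IIA, MIIA for $k\ge4$, everything in between, and MIIA on the Condorcet cycle domain. Corollary \ref{maskin} is the resulting quantitative form of Maskin's theorem. Corollary \ref{boundary} shows that none of the information admitted by MIIA can be spared.

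The core of the proof, in section \ref{three}, concerns three candidates. Like Mossel \cite{mossel}, we move Kalai's formula for the probability of a paradox into Gaussian space. There the three Borda margins under uniform voting have correlations $-1/2$, and at this correlation the absence of paradoxes forces equality in Borell's inequality. In general Borell's inequality is not tight for the problem. We apply it instead to a small component of the randomness on which it is tight, and then show that the resulting local half-spaces fit together. Section \ref{all} deals with powerful voters and removes the remaining paradoxes.

In section \ref{exact} we take up transitive anonymity for $k\ge4$, a case deferred in \cite{G3}. Theorem \ref{TA} shows that for all large $n$, whatever its residue modulo $3$, the only neutral MIIA SWFs with this symmetry are exactly the unweighted Borda rules.

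Both main proofs use limits, and we do not obtain explicit values for the constants.

\section{Conditions on rules}\label{conditions}

\begin{defn}[Independence condition]
An independence condition $\pi$ is a family of maps $\pi_{i,j}$ on $\Omega$ such that $\pi_{i,j}$ and $\pi_{j,i}$ determine each other. A rule satisfies $\pi$ if each $f_{i,j}(e)$ depends only on $\pi_{i,j}(e)=(\pi_{i,j}(e(v)))_{v\in V}$.
\end{defn}

Taking $\pi_{i,j}$ to be the gap gives MIIA, and taking its sign gives IIA. Let $H_{i,j}\subset L^2(\mu)$ be the space of mean-zero functions of $\pi_{i,j}$.

\begin{defn}[Connected]
The condition $\pi$ is connected if $H_{i,j}\cap H_{j,l}=\{0\}$ for all distinct $i,j,l$. That is, no non-constant feature of a ballot can be read both from $\pi_{i,j}$ and from $\pi_{j,l}$.
\end{defn}

IIA is connected, since all four pairs of signs occur. Any coarsening of a connected condition is connected.

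\begin{lem}\label{connected}
MIIA is connected on the unrestricted domain for $k\ge4$, and on the Condorcet cycle domain.
\end{lem}

\begin{proof}
On the unrestricted domain, $(\pi_{i,j},\pi_{j,l},\pi_{l,i})$ ranges over all triples in $D_k$ with sum zero. Join $a,b\in D_k$ when $a+b\in D_k$. It suffices to show that this graph is connected and has a loop. There is a loop at $1$. For $2\le a\le k-1$, the vertex $1$ is joined to $-a$ and $-1$ is joined to $a$. Finally $1$ is joined to $2$, as $k\ge4$. On the Condorcet cycle domain the triples $(\pi_{1,2},\pi_{2,3},\pi_{3,1})$ are the permutations of $(1,1,-2)$, and the corresponding graph is an edge with a loop.
\end{proof}

For $k=3$ on the unrestricted domain MIIA is not connected, because every gap reveals the cyclic order of the ballot. The non-Borda rules of \cite{G1} exploit this.

\begin{defn}[Transitive anonymity - TA; neutrality - N]
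A rule satisfies TA if it is invariant under a group of permutations acting transitively on $V$. An MIIA rule on the unrestricted domain satisfies N if $f_{i,j}(e)=f(\pi_{i,j}(e))$ for a single odd function $f:D_k^V\to\{W,T,L\}$.
\end{defn}

We use the orthogonal decomposition $F=\sum_{S\subset V}F_S$ of a function on a product space \cite[Chapter 8]{odonnell}. Write $F^{=d}=\sum_{|S|=d}F_S$, define $F^{>d}$ similarly, and put
\[
U_\theta F=\sum_S\theta^{|S|}F_S,\qquad \Stab(F)=\sum_S2^{-|S|}\|F_S\|^2,\qquad I_v(F)=\sum_{S\ni v}\frac{\|F_S\|^2}{|S|}.
\]
Norms are $L^2$ norms unless marked otherwise. The operator $U_\theta$ redraws each ballot with probability $1-\theta$.

\begin{defn}[Power]
The power of $v$ in a rule is $\max_{i\ne j}I_v(\one_{f_{i,j}=W})$.
\end{defn}

If ballots are opened in a random order, then $I_v(F)$ is the expected squared change in the conditional expectation of $F$ when $v$'s ballot is opened; it is the Shapley share of the variance \cite{owen}. It is at most the usual influence of $v$. As $\sum_vI_v(F)=\Var F$, condition TA makes every power at most $1/n$.

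\subsection{Additive rules and Borda rules}

\begin{defn}[Additive rule]
A rule is additive on $C'\subset C$ if $f_{i,j}=\varphi(\ell_{i,j})$ for all pairs in $C'$, where
\[
\ell_{i,j}(e)=-\ell_{j,i}(e)=\sum_vh_{i,j,v}(e(v))-t_{i,j},\qquad h_{i,j,v}\in H_{i,j},\quad t_{i,j}\in\R,
\]
and for any three candidates in $C'$ some combination of $\ell_{i,j},\ell_{j,l},\ell_{l,i}$ with strictly positive coefficients vanishes identically.
\end{defn}

The three terms of such a combination are the differences of three scores, each of which is a sum over voters. So any three candidates in $C'$ are ranked by their total scores.

\begin{defn}[Tiered additive rule]
A rule is tiered additive if $C$ has an ordered partition into tiers such that candidates in higher tiers always beat those in lower tiers, and the rule is additive on each tier of size at least three.
\end{defn}

Every such rule is a SWF. Tiers are unavoidable without the Pareto condition, as they already are for IIA \cite{wilson,mossel}, and transitivity places no constraint on a tier of size two.

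\begin{defn}[Borda rule]
The Borda rule with real weights $(w_v)$ and handicaps $(\beta_i)$ ranks the candidates by the scores $\beta_i+\sum_vw_v\,e(v)(c_i)$. The three \emph{unweighted} Borda rules have no handicaps and have $w\equiv1$, $w\equiv-1$ or $w\equiv0$.
\end{defn}

\begin{lem}\label{borda}
In either setting of Lemma \ref{connected}, let an MIIA rule be additive on $C$. Then either all $\ell_{i,j}$ are constant, or each is a positive multiple of $\beta_i-\beta_j+\sum_vw_v\pi_{i,j}(e(v))$ for some common $w$ and $\beta$. In both cases the rule is a Borda rule with weights and handicaps.
\end{lem}

\begin{proof}
Regard $\ell_{i,j}$ as a function of the vector of gaps. For three candidates there are positive $\lambda_1,\lambda_2,\lambda_3$ such that
\[
\lambda_1h_{i,j,v}(a)+\lambda_2h_{j,l,v}(b)+\lambda_3h_{l,i,v}(c)=0
\]
for every $v$ and every triple of gaps $(a,b,c)$. Exchange $a$ and $b$ and subtract. The function $\lambda_1h_{i,j,v}-\lambda_2h_{j,l,v}$ agrees at adjacent vertices of the graph in Lemma \ref{connected}, so it is constant. Hence $\lambda_1\ell_{i,j}$, $\lambda_2\ell_{j,l}$ and $\lambda_3\ell_{l,i}$ differ by constants. This settles the Condorcet cycle domain, where every function of a gap is affine.

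For $k\ge4$, the links between $(i,j)$ and $(j,l)$ connect all ordered pairs, since two pairs sharing a first or a second entry are linked through a fourth candidate. So if one $\ell_{i,j}$ is constant then all are, and handicaps alone produce the rule. Otherwise scale each to have variance $1$ under the uniform distribution on $D_k^V$. Then $\lambda_1=\lambda_2=\lambda_3$ in every triple, and $\ell_{i,j}(a)=\sum_vh_v(a_v)+\gamma_{i,j}$ with each $h_v$ of uniform mean zero. The identity $\ell_{j,i}(a)=-\ell_{i,j}(-a)$ makes $h_v$ odd. The sum $h_v(a)+h_v(b)+h_v(c)$ is constant on triples of gaps, and so it is zero by oddness. Thus $h_v(a+1)=h_v(a)+h_v(1)$ for $1\le a\le k-2$, and $h_v(a)=w_va$. Finally $\gamma_{i,j}+\gamma_{j,l}+\gamma_{l,i}=0$, which gives $\gamma_{i,j}=\beta_i-\beta_j$.
\end{proof}

\section{Three contested comparisons are additive}\label{three}

Fix $\Omega$, $\mu$ and a connected condition $\pi$. We consider a sequence of rules satisfying $\pi$, on varying electorates. The index of the sequence is suppressed, all limits are taken along it, and we pass to subsequences freely.

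Write $f_1,f_2,f_3$ for $f_{1,2},f_{2,3},f_{3,1}$, and define $\pi_i$ and $H_i$ likewise. Assume that the distribution of each $f_i$ converges. A value of $f_i$ is \emph{possible} if its limiting probability is positive. We call $f_i$ \emph{settled} if it has one possible value, and \emph{contested} otherwise.

\begin{thm}\label{triangle}
Suppose that the largest power and the probability of a paradox both tend to zero. Along a subsequence, one of the following holds.
\begin{enumerate}
\item All three $f_i$ are settled, at consistent values.
\item One is contested, and the other two are settled at $W$ and at $L$.
\item All three are contested. Define $t_i$ by $\lim\PP(f_i=W)=\PP(\xi>t_i)$, with $\xi$ standard normal, and let $\ell_i=f_i^{=1}/\|f_i^{=1}\|-t_i$. Then $t_i$ is finite, $\ell_i$ converges in distribution to $\xi-t_i$, and $\PP(f_i\ne\varphi(\ell_i))\to0$. Moreover $\|\sum_i\lambda_i\ell_i\|\to0$ for some positive constants $\lambda_i$.
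\end{enumerate}
\end{thm}

\subsection{Passing to Gaussian space}

Let $\cH$ be the Euclidean space of functions $\sum_vh_v(e(v))$ with each $h_v$ of mean zero, and let $\cH_i$ be the subspace where all $h_v\in H_i$. By connectedness there is $\rho<1$ with $|\langle h,h'\rangle|\le\rho\|h\|\|h'\|$ for $h\in H_i$, $h'\in H_j$ and $i\neq j$. The same bound holds between $\cH_i$ and $\cH_j$.

Let $X$ be a standard Gaussian vector in $\cH$, and $X_i$ its projection onto $\cH_i$. A function $F$ of $\pi_i(e)$ is a polynomial in the variables $h(e(v))$, where $h$ runs over an orthonormal basis of $H_i$, with at most one variable from each voter in each monomial. Evaluating this polynomial at the corresponding coordinates of $X$ gives a function $\widehat F(X_i)$. This substitution preserves means, linear parts and inner products, including inner products between different $i$.

Call a sequence of $[0,1]$-valued functions \emph{diffuse} if $\max_vI_v\to0$, and \emph{non-trivial} if its mean stays bounded away from $0$ and $1$. A half-space with normal $\omega$ is a set $\{y:\langle\omega,y\rangle>t\}$, where $\|\omega\|=1$ and $t\in[-\infty,\infty]$. We use three published results.

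\begin{description}
\item[Invariance \cite{MOO}.] If $F$ is diffuse and $\theta<1$ is fixed, then the distance from $\widehat{U_\theta F}$ to $[0,1]$ tends to zero in $L^2$. (The hypothesis in \cite{MOO} concerns the influences up to degree $d$, which are at most $d\,I_v$.)

\item[Mixing.] Let $Z,Z'$ be jointly Gaussian vectors such that no linear function of $Z$ has correlation above $\kappa<1$ with a linear function of $Z'$. For $[0,1]$-valued $g,g'$,
\begin{align}
\Var\E[g(Z)\mid Z']&\le\kappa^2\Var g(Z),\label{maxcor}\\
\E[g(Z)g'(Z')]&\ge\big(\E g(Z)\,\E g'(Z')\big)^{1/(1-\kappa)}.\label{reverse}
\end{align}
These are the Gaussian maximal correlation bound \cite[Chapter 10]{janson} and reverse hypercontractivity \cite{borell82,MOS}. The value of $\kappa$ is unchanged by taking independent copies of $(Z,Z')$.

\item[Borell's inequality \cite{borell85} and its stability \cite{MN}.] Let $Y,Y'$ be standard Gaussian vectors in $\R^d$ with cross-covariance $-\frac12I$, and let $g,g':\R^d\to[0,1]$. Their \emph{deficit} is $\E[g(Y)g'(Y')]$ minus the same quantity for two half-spaces with a common normal and with measures $\E g$ and $\E g'$. The deficit is non-negative. For all $\eta,\eps>0$ there is $\delta>0$, independent of $d$, such that if both means lie in $[\eta,1-\eta]$ and the deficit is at most $\delta$, then $g$ and $g'$ are within $\eps$ in $L^1$ of half-spaces with a common normal.
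\end{description}

The last result is usually stated for sets and positive correlation. Replacing $g'(y)$ by $1-g'(-y)$ changes the sign of the correlation. Functions are weak limits of sets, and for fixed $d$ the statement passes to the limit: the deficit and the distance to a given half-space are weakly continuous, and the half-spaces form a compact family.

Following Kalai \cite{kalai}, for $[0,1]$-valued random variables put
\begin{equation}\label{kalai}
\Lambda(F_1,F_2,F_3)=\E\Big[\prod_iF_i+\prod_i(1-F_i)\Big]=1-\sum_i\E F_i+\sum_{i<j}\E[F_iF_j].
\end{equation}

\begin{lem}\label{transfer}
Let $F_i$ be a diffuse function of $\pi_i(e)$ for $i=1,2,3$. There are $g_i:\cH_i\to[0,1]$ such that
\[
\E g_i-\E F_i\to0,\qquad \|\E[g_i(X_i)X_i]-F_i^{=1}\|\to0,\qquad \E[g_ig_j]-\E[F_iF_j]\to0\quad(i\ne j).
\]
\end{lem}

\begin{proof}
Since $(F_i)_S\in H_i^{\otimes S}$, we have $|\langle(F_i)_S,(F_j)_S\rangle|\le\rho^{|S|}\|(F_i)_S\|\|(F_j)_S\|$. Applying $U_\theta$ to both functions therefore changes $\E[F_iF_j]$ by at most $\sup_d\rho^d(1-\theta^{2d})$, which tends to zero as $\theta\to1$. Let $\theta\to1$ slowly enough for the conclusion of the invariance principle to persist, and let $g_i$ be $\widehat{U_\theta F_i}$ truncated to $[0,1]$.
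\end{proof}

\begin{lem}\label{gaussian}
Let $g_i:\cH_i\to[0,1]$ satisfy $\Lambda(g_1,g_2,g_3)\to0$, with $g_1$ and $g_2$ non-trivial. Then $g_1$ is within $o(1)$ in $L^1$ of a half-space.
\end{lem}

\begin{proof}
\emph{Step 1: a component with correlations $-1/2$.} Consider first a single voter. Let $R$ be the space of triples in $H_1\times H_2\times H_3$ with sum zero, and let $q=\dim R$. By connectedness each projection $R\to H_i$ is injective. Choose a basis of $R$ and extend its three images to bases of the $H_i$. Use inner products with these bases as coordinates for $X_i$, and call the first $q$ coordinates $Y_i$. The support of $(X_1,X_2,X_3)$ is then exactly the subspace $Y_1+Y_2+Y_3=0$.

Define a second Gaussian triple $(G_1,G_2,G_3)$ in these coordinates. Each $G_i$ is standard, the blocks formed by the first $q$ coordinates have cross-covariances $-\frac12I$, and all other coordinates are independent. This triple lies in the same subspace. So for a small constant $\sigma>0$ we can write
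\[
X_i=X_i'+\sigma G_i,
\]
where $X'$ is Gaussian, is independent of $G$, and has the same support as $(X_1,X_2,X_3)$. The pairs $(X_1',X_2')$ and $(X_i,X_i')$ are non-degenerate, so they satisfy the mixing hypothesis with some constant $\kappa<1$. Now take one independent copy of this construction for each voter.

Given $X_i'=x$, average $g_i(x+\sigma G_i)$ over the independent coordinates of $G_i$. This leaves a function $g_i^x:\R^{qn}\to[0,1]$, whose mean we call $m_i(x)$. The averaging does not change the conditional value $\Lambda(X')$ of \eqref{kalai}, and $\E\Lambda(X')\to0$.

\emph{Step 2: local half-spaces.} Let $\eta\to0$ slowly, and let $B_i=\{x:\eta\le m_i(x)\le1-\eta\}$. With $p_i=\E g_i$, inequality \eqref{maxcor} gives
\[
\PP(B_i)+\eta\ \ge\ \E[m_i(1-m_i)]=p_i(1-p_i)-\Var m_i\ \ge\ (1-\kappa^2)p_i(1-p_i).
\]
So $\PP(B_1)$ and $\PP(B_2)$ are bounded away from zero, and by \eqref{reverse} so is the probability of the event $B=\{X_1'\in B_1,\ X_2'\in B_2\}$. If $q=0$ then $\Lambda(X')\ge\eta^2$ on $B$, which is impossible when $\eta$ decays slowly. Hence $q\ge1$.

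Replacing the three local functions by half-spaces with the same means and a common normal lowers $\Lambda(X')$ by the sum of the three deficits, and leaves it non-negative. Thus each deficit is at most $\Lambda(X')$. Let $\omega_i(x)$ be a unit vector in the direction of $\E[g_i^x(Y)Y]$, with $Y$ standard Gaussian. For a function close to a non-trivial half-space, this is close to the normal. By stability and Markov's inequality, if $\eta$ decays slowly enough then the following hold on $B$, outside an event of probability $o(1)$:
\begin{enumerate}
\item[(a)] $g_1^{X_1'}$ is within $\eta$ of a half-space with normal $\omega_1(X_1')$;
\item[(b)] $\|\omega_1(X_1')-\omega_2(X_2')\|\le\eta$.
\end{enumerate}
Statement (a) depends only on $X_1'$. Applying \eqref{reverse} to $B_2$ and the part of $B_1$ where (a) fails, we see that this part has probability $o(1)$.

\emph{Step 3: the normals agree.} Take a uniformly random unit vector $\zeta\in\R^{qn}$, and split $B_i$ into $B_i^+$ and $B_i^-$ by the sign of $\langle\zeta,\omega_i(x)\rangle$. Two unit vectors are separated with probability proportional to the angle between them. So by (b), the quantity
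\[
\PP(X_1'\in B_1^+,\ X_2'\in B_2^-)+\PP(X_1'\in B_1^-,\ X_2'\in B_2^+)
\]
has expectation $o(1)$ over $\zeta$. By \eqref{reverse} it is at least $\big(\frac12\PP(B_2)\min_\pm\PP(B_1^\pm)\big)^{1/(1-\kappa)}$. Hence $\E_\zeta[\PP(B_1^+)\PP(B_1^-)]\to0$. This says that the mean angle between the values of $\omega_1$ at two independent points of $B_1$ tends to zero. There is therefore one unit vector $\omega$ with $\omega_1=\omega+o(1)$ on all but $o(1)$ of $B_1$.

\emph{Step 4: a global half-space.} Put $\ell=\langle\omega,Y_1\rangle$. Outside $B_1$ the local function is within $\eta$ of $0$ or of $1$. Together with Steps 2 and 3, this gives a function $t$ with values in $[-\infty,\infty]$ such that
\begin{equation}\label{local}
\E\,\big|g_1(X_1)-\one_{\ell>t(X_1')}\big|\to0.
\end{equation}
The pair $(X_1,X_1')$ satisfies the mixing hypothesis with the same $\kappa$ after conditioning on $\ell$. Indeed, any linear function of $X_1'$ is a linear function of $X_1$ plus independent noise, and the conditioning can only lower the variance of the first term while leaving the second unchanged. So \eqref{maxcor} and \eqref{local} give
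\[
(1-\kappa^2)\,\E\Var(g_1\mid\ell)\le\E\Var(g_1\mid\ell,X_1')\to0.
\]
We may thus replace $g_1$ in \eqref{local} by $u(\ell)=\E[g_1\mid\ell]$.

The variance of $\ell$ lies between $\sigma^2$ and a constant, and given $X_1'$ it is normal with variance $\sigma^2$. Choose a value $x$ of $X_1'$ for which the conditional mean of $\ell$ is bounded and the conditional error in \eqref{local} is $o(1)$. Then $u-\one_{(t(x),\infty)}\to0$ in $L^1$ on every bounded interval, and hence with respect to the distribution of $\ell$.
\end{proof}

\subsection{Returning to elections}

\begin{lem}\label{discrete}
Let $F_i$ be a diffuse $\{0,1\}$-valued function of $\pi_i(e)$ for $i=1,2,3$. Suppose that $\Lambda(F_1,F_2,F_3)\to0$, that $F_1$ and $F_2$ are non-trivial, and that $\E F_1\to\PP(\xi>t)$. Then $w=F_1^{=1}/\|F_1^{=1}\|$ is a sum of independent, uniformly $o(1)$ terms, and $\PP(F_1\ne\one_{w>t})\to0$.
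\end{lem}

\begin{proof}
Lemmas \ref{transfer} and \ref{gaussian} give $\|F_1^{=1}\|\to\E[\xi\one_{\xi>t}]>0$. The term of $F_1^{=1}$ belonging to $v$ has squared norm at most $I_v(F_1)$, and $\Omega$ is finite, so the first claim follows. By the central limit theorem $w$ converges in distribution to $\xi$. Therefore
\[
\E\big[|\one_{w>t}-F_1|\,|w-t|\big]=\E\max(w-t,0)-\|F_1^{=1}\|+t\,\E F_1\to0.
\]
As $\xi$ has no atom at $t$, this proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{triangle}]
The indicator of any set of values of $f_i$ is diffuse, since $\sqrt{I_v}$ is a seminorm. By Lemma \ref{transfer} and \eqref{reverse}, possible values of two different $f_i$ occur together with probability bounded away from zero. They must therefore be consistent with some possible value of the third.

If $f_3$ is settled at $T$, then every possible value of $f_1$ is opposite to every possible value of $f_2$, and we are in case 1. If $f_3$ is settled at $W$, then $f_1$ and $f_2$ cannot both have a possible value in $\{W,T\}$. So one of them is settled at $L$, and we are in case 1 or 2. By symmetry it remains to treat three contested comparisons.

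Each then has a possible value other than $W$, one other than $L$, and one other than $T$. If $W$ is possible for one comparison, combining it with a value in $\{W,T\}$ of a second shows that $L$ is possible for the third. The same holds with $W$ and $L$ exchanged. Going round the triangle, we find that $W$ and $L$ are possible for all three.

Let $F_1,F_2,F_3,F_3'$ be the indicators of $f_1=W$, $f_2\ne L$, $f_3=W$ and $f_3\ne L$. All four are non-trivial. At consistent results neither $(F_1,F_2,F_3)$ nor $(F_1,F_2,F_3')$ has three equal entries, so $\Lambda\to0$ for both triples. Lemma \ref{discrete} therefore applies to each of the four functions, with thresholds $t_1,t_2,t_3,t_3'$, say. Along a subsequence their normalised linear parts converge, with their covariances, to jointly Gaussian standard variables $\xi_1,\xi_2,\xi_3,\xi_3'$. Those with different subscripts have correlation at most $\rho$ in absolute value.

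The inequalities $\xi_i>t_i$ $(i=1,2,3)$ almost never hold together, so they have no common solution in the support. By the theorem of the alternative there are $\lambda_i\ge0$, not all zero, with $\sum\lambda_i\xi_i=0$ and $\sum\lambda_it_i\ge0$. No two of the $\xi_i$ are proportional, so the $\lambda_i$ are positive and unique up to scale. The reverse inequalities give $\sum\lambda_it_i\le0$ in the same way. Hence
\[
\sum_i\lambda_i(\xi_i-t_i)=0,
\]
and there is a similar relation with $\xi_3'-t_3'$ in the last place.

Since $F_3\le F_3'$, the event $\xi_3>t_3$ almost surely implies $\xi_3'>t_3'$. This forces $\xi_3=\xi_3'$, and the two relations then force $t_3=t_3'$. So $T$ is not possible for $f_3$, nor by symmetry for $f_1$ or $f_2$. Thus $\|f_i-(2F_i-1)\|\to0$, and all the assertions of case 3 follow.
\end{proof}

\section{All rules with few paradoxes are almost additive}\label{all}

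\begin{thm}\label{main}
Fix $k\ge3$, a distribution $\mu$ of full support on $\Omega$, and a connected independence condition $\pi$. For every $\eps>0$ there are $\delta>0$ and $M$ such that the following holds for every electorate $V$.

Any rule which satisfies $\pi$ and has paradox probability at most $\delta$ is $\eps$-close to a SWF which satisfies $\pi$ and has this form: there is a committee $J\subset V$ with $|J|\le M$ such that fixing the ballots of $J$ in any way leaves a tiered additive rule.

If every voter has power at most $\delta$, we may take $J=\emptyset$. If moreover the rule satisfies TA, we may take the functions $h_{i,j,v}$ to be independent of $v$.
\end{thm}

The committee comes from a version of Jones's regularity lemma \cite{jones}. We use it at two scales, as in the strong regularity method of \cite{AFKS}. Regularity has been used to round approximate polymorphisms to exact ones in \cite{CFMMS,AF}.

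Write $F_{i,j}=\one_{f_{i,j}=W}$, and use a superscript to record ballots which have been fixed. For $J\subset V$ define the energy
\[
\cE(J)=\sum_{i\ne j}\E_{y\in\Omega^J}\Stab(F_{i,j}^y)=\sum_{i\ne j}\sum_S2^{-|S\setminus J|}\|(F_{i,j})_S\|^2.
\]
It increases with $J$ and is at most $k^2$. Call $J$ \emph{$\tau$-regular} if, with probability at least $1-\tau$, fixing its ballots leaves a rule in which every power is at most $\tau$.

\begin{lem}\label{regular}
Every $J$ is contained in a $\tau$-regular set whose size is bounded in terms of $|J|$, $\tau$, $k$ and $|\Omega|$.
\end{lem}

\begin{proof}
If $J$ is not $\tau$-regular, then for each bad $y\in\Omega^J$ add to $J$ a voter $v$ with some $I_v(F^y_{i,j})>\tau$. The sets $S\ni v$ with $|S|\le2/\tau$ carry at least $\tau/2$ of $\|F^y_{i,j}\|^2$, and their coefficients in $\Stab$ at least double. So the energy rises by at least $2^{-2/\tau}\tau^2/2$. This can happen only a bounded number of times.
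\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take any sequence of rules with paradox probability tending to zero. It suffices to prove the conclusion along a subsequence, with committees of bounded size. Choose an integer $d$, large in terms of $\eps$ and $k$, and then $\gamma>0$, small in terms of all three.

\emph{Choosing the committee.} For each rule, Lemma \ref{regular} gives sets $J_1\subset J_2\subset\cdots$, where $J_s$ is $1/s$-regular and has size bounded in terms of $s$. Along a subsequence each $\cE(J_s)$ converges, and the limits increase with $s$ to a finite value. Let $J=J_s$ for a large fixed $s$, and let $J'=J_{s'}$ with $s'\to\infty$ slowly. Then eventually $\cE(J')-\cE(J)\le\gamma$. We may assume that $J$ is the same set throughout the sequence.

Draw independent ballots $y$ for $J$ and $z,z'$ for $J'\setminus J$, and put $\Delta_{i,j}=F_{i,j}^{y,z'}-F_{i,j}^{y,z}$. Then
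\[
\sum_{i\ne j}\E\Stab(\Delta_{i,j})=2\sum_{i\ne j}\ \sum_{S\cap(J'\setminus J)\ne\emptyset}2^{-|S\setminus J'|}\|(F_{i,j})_S\|^2\le4\big(\cE(J')-\cE(J)\big)\le4\gamma.
\]
Each value of $y$ has probability bounded away from zero. So by Markov's inequality we can fix $z$ such that
\begin{equation}\label{samez}
\sum_{i\ne j}\E_{y,z'}\Stab(\Delta_{i,j})\le8\gamma,
\end{equation}
and such that for \emph{every} $y$, the largest power and the paradox probability of $f^{y,z}$ tend to zero.

\emph{Building the SWF.} The function $f_{i,j}^{y,z}$ depends on $y$ only through $x=\pi_{i,j}(y)$. Call $\alpha=(i,j,x)$ a \emph{comparison}, and write $f_\alpha$ for this function. We treat $\alpha$ and its reverse together, with opposite signs. Three candidates and a choice of $y$ give a \emph{triangle} of comparisons. There are finitely many triangles, so we may assume that the conclusion of Theorem \ref{triangle} holds for all of them. A contested comparison is \emph{bound} if it lies in some triangle of case 3, and \emph{free} otherwise.

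A bound comparison has a statistic $\ell_\alpha=\sum_vh_{\alpha,v}-t_\alpha$, which by its definition does not depend on the triangle. Each triangle of case 3 supplies a linear relation with fixed positive coefficients. The constants $t_\alpha$ satisfy these relations exactly. For each voter $v$, project the tuple $(h_{\alpha,v})_\alpha$ orthogonally onto the solutions of all the relations, within the product of the appropriate spaces $H_{i,j}$. This is a fixed finite-dimensional system, so the tuple moves by at most a constant times its error in the relations. Squaring and summing over $v$, we obtain statistics $\tilde\ell_\alpha$ which satisfy every relation exactly and have $\|\tilde\ell_\alpha-\ell_\alpha\|\to0$. Since $\ell_\alpha$ is asymptotically normal, $\PP(f_\alpha\ne\varphi(\tilde\ell_\alpha))\to0$.

Define a new rule as follows. To compare $c_i$ and $c_j$, read $x$ from the committee and put $\alpha=(i,j,x)$. If $\alpha$ is settled, return its value. If it is bound, return $\varphi(\tilde\ell_\alpha)$. If it is free, return the original $f_{i,j}(e)$. This rule satisfies $\pi$, and in each case of Theorem \ref{triangle} its three results are always consistent. So it is a SWF.

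Fix $y$, and put two candidates in the same tier if their comparison is not settled at $W$ or $L$. Every triangle has $0$, $1$ or $3$ such comparisons, so this is an equivalence relation. By Theorem \ref{triangle} the other comparisons order the tiers linearly. In a tier of size at least three, the comparisons are all bound or all settled at $T$. The rule is additive there in either event, with $\ell_{i,j}=0$ in the second.

\emph{The two rules are close.} Free comparisons are unchanged. For any other comparison, let $\tilde F$ be the indicator of $W$ in the new rule. It is a function of the voters outside $J'$, and is within $o(1)$ of $F^{y,z}_{i,j}$. Splitting at degree $d$ gives
\[
\PP(F_{i,j}^{y,z'}\ne\tilde F)=\langle\Delta_{i,j},1-2\tilde F\rangle+o(1)\le2^{d/2}\Stab(\Delta_{i,j})^{1/2}+2\|\tilde F^{>d}\|+o(1).
\]
Redrawing each ballot with probability $1/d$ changes $\tilde F$ with probability
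\[
2\sum_S\big(1-(1-1/d)^{|S|}\big)\|\tilde F_S\|^2\ge\|\tilde F^{>d}\|^2.
\]
This probability is zero if $\tilde F$ is constant. Otherwise it tends to the probability that a threshold separates two standard normal variables of correlation $1-1/d$, which is $O(d^{-1/2})$ uniformly in the threshold. Now average over $y$ and $z'$, use \eqref{samez}, and sum over ordered pairs. The two rules differ with probability at most
\[
k^2\big(2^{d/2}\sqrt{8\gamma}+O(d^{-1/4})\big)+o(1)<\eps.
\]

If the largest power tends to zero, the same construction works with $J=J'=\emptyset$. Under TA the linear part of $f_{i,j}$ is the same for every voter, and the projection preserves this.
\end{proof}

For IIA, Theorem \ref{main} says that a rule with few paradoxes is close to an IIA rule with none. This is the theorem of \cite{mossel,MOS}, without its explicit bounds. For MIIA we obtain the following.

\begin{cor}[Quantitative Maskin theorem]\label{maskin}
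Take the unrestricted domain with $k\ge4$, or the Condorcet cycle domain, and any $\mu$ of full support. For every $\eps>0$ there is $\delta>0$, independent of $n$, with this property. Suppose that an MIIA rule has paradox probability at most $\delta$, that every voter has power at most $\delta$, and that $\PP(f_{i,j}=W)\le1-\eps$ for all $i\neq j$. Then it is $\eps$-close to a Borda rule with weights and handicaps. Under TA the weights may be taken equal.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} with $\eps/2$. There can be only one tier, so Lemma \ref{borda} applies.
\end{proof}

\begin{cor}\label{boundary}
Take the unrestricted domain with $k\ge4$, and let $\pi$ be a coarsening of MIIA in which some $\pi_{i,j}$ identifies two different gaps. For every $\eps>0$ there is $\delta>0$, independent of $n$, such that every rule satisfying $\pi$ has paradox probability above $\delta$, or a voter of power above $\delta$, or a comparison which takes one value with probability at least $1-\eps$.
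\end{cor}

\begin{proof}
If the first two alternatives fail, the rule is $\eps$-close to a tiered additive rule for $\pi$. If there are several tiers then some comparison is constant in that rule. If there is one, then Lemma \ref{borda} makes all the comparisons constant, since a non-zero weight would distinguish all gaps.
\end{proof}

\section{Transitive anonymity forces Borda for four or more candidates}\label{exact}

Corollary \ref{maskin} concerns typical elections. It cannot detect a rule which departs from Borda only at very small margins, as the three-candidate rules of \cite{G2} do. We now show that a fourth candidate excludes these too.

\begin{thm}\label{TA}
There is an absolute constant $n_0$ such that, for $k\ge4$ and $n\ge n_0$, every SWF on the unrestricted domain satisfying MIIA, N and TA is one of the three unweighted Borda rules.
\end{thm}

As in the proof for $3\mid n$ in \cite{G2}, the plan is to show by a spectral argument that every Borda tie is a tie. That proof uses the known eigenvalues on a slice of the Boolean cube. We work instead with all gap vectors of a given margin, and compute the spectrum in the limit.

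Write $m(a)=\sum_va_v$ for the margin of a gap vector, and $\cL_s=\{a\in D_4^V:m(a)=s\}$. Let $x,y,z$ be uniformly random distinct elements of $\{0,1,2,3\}$. The step from $x-z$ to $y-z$ is a reversible Markov chain on $D_4$. It commutes with negation, and its transition probabilities are
\[
\begin{array}{c|cccccc}
 &-3&-2&-1&1&2&3\\\hline
1&0&1/6&1/3&0&1/3&1/6\\
2&0&0&1/4&1/2&0&1/4\\
3&0&0&0&1/2&1/2&0
\end{array}
\]
Listing functions by their values at $1,2,3$, its odd eigenfunctions are $(1,2,3)$, $(1,0,-1)$, $(1,-3,3)$, with eigenvalues $\frac12,-\frac12,-\frac13$. Its even eigenfunctions are $(1,1,1)$, $(1,-2,1)$, $(1,0,-3)$, with eigenvalues $1,-\frac12,-\frac16$. Let $\sigma^2=\E(x-z)^2$, and let $\psi(a)=a/\sigma$ be the first of these functions, normalised.

Give $D_4^V$ the product of the stationary distributions, and let $K$ be the operator which runs the chain in every coordinate. On functions of degree $d$ it has norm at most $2^{-d}$.

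We first need to halve a gap vector, a device also used in \cite{G3}.

\begin{lem}\label{split}
Let $n\ge5$ and $a\in D_k^V$, and let $s\in\{0,1\}$ have the parity of $m(a)$. Then $a=b+c$ with $b,c\in D_k^V$, $m(b)-m(c)=s$ and $|b_v|,|c_v|\le\max(3,|a_v|-1)$. If $a\in D_4^V$, one step of $K$ from $a$ reaches such a $b$ with probability at least $6^{-5}/(5n+1)$.
\end{lem}

\begin{proof}
The difference $b_v-c_v$ can be $\pm3$ or $\pm5$ if $|a_v|=1$ (type I), and $\pm1$ for other odd $a_v$ (type II). For even $a_v$ (type III) it can be $0$; it can also be $\pm4$ if $|a_v|=2$, and $\pm2$ otherwise.

If there is an odd number of type I voters, set aside a group with differences totalling $1$. Since $n\ge5$, we can use three of type I $(3+3-5)$, or one each of types I and III ($5-4$ or $3-2$), or else one of type I and two of at least four of type II $(3-1-1)$. If the number of type II voters is odd, set aside one more of them, with the sign which brings the total to $s$. The remaining voters of types I and II cancel in pairs, and those of type III take difference $0$.

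Under $K$ the differences are independent and symmetric, with distributions depending only on type. Set aside one more type III voter, with difference $0$, if an odd number remain. The at most five voters set aside take their prescribed values with probability at least $6^{-5}$. The others contribute a sum of two independent copies of a symmetric variable with at most $5n+1$ values. By Cauchy--Schwarz this sum vanishes with probability at least $1/(5n+1)$.
\end{proof}

\begin{lem}\label{spectral}
Let $n$ be large, $s\in\{0,1\}$ and $p=K\one_{\cL_s}$. Let $g\ne0$ be a real function supported on $\cL_s$, with $\E g=0$, which is invariant under a transitive group. Then $\langle g,Kg\rangle<\frac13\E[pg^2]$.
\end{lem}

\begin{proof}
Take a sequence of such functions with $n\to\infty$. By Lemma \ref{split}, $1/p=O(n)$ on $\cL_s$. So we can normalise $\E[pg^2]=1$, and then $\|g\|^2=O(n)$. We show that $\lim\langle g,Kg\rangle\le1/4$ along a subsequence. Write $g_d=g^{=d}$.

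\emph{Step 1: comparison with noise.} We claim that for fixed $\theta\in(0,1)$,
\begin{equation}\label{noise}
\limsup\sum_d\theta^d\|g_d\|^2\le\sqrt{\frac{3/4}{1-\theta^2}}.
\end{equation}
The sum is $\|U_{\sqrt\theta}\,g\|^2$. Call $a$ typical if the frequency of each gap is within $n^{-1/3}$ of its probability, and split $g=g'+g''$ into typical and atypical parts. The atypical vectors have probability at most $12\exp(-2n^{1/3})$. Hypercontractivity \cite[Chapter 10]{odonnell} gives $\|U_{\sqrt\theta}\,g''\|\le\|g''\|_q$ for some $q<2$ depending only on $\theta$, and this tends to zero by H\"older's inequality. For the typical part, reversibility and the inequality $2uu'\le u^2+u'^2$ give
\[
\langle g',U_\theta g'\rangle\le\E\big[g'^2\,U_\theta\one_{\cL_s}\big].
\]
From a typical $a\in\cL_s$, one step of $U_\theta$ produces a margin with bounded mean and variance $(1-\theta^2+o(1))\sigma^2n$. For $K$ the mean is again bounded and the variance is $(\frac34+o(1))\sigma^2n$. In each case the margin is a sum of independent integer variables with six possible distributions, and a positive proportion of them have consecutive integers in their support. By the local central limit theorem \cite[Chapter VII]{petrov}, such a sum equals $s$ with probability $(1+o(1))/\sqrt{2\pi\Var}$. So $U_\theta\one_{\cL_s}/p$ tends to the right side of \eqref{noise}, uniformly on typical vectors in $\cL_s$. This proves the claim. In particular $\|g_d\|$ is bounded for each $d$.

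\emph{Step 2: the shape of a function supported on $\cL_s$.} Let $\partial_v$ act on coordinate $v$ by sending $\psi$ to $1$ and the other five eigenfunctions to $0$. Put $A=n^{-1/2}\sum_v\partial_v$. Its kernel plays the role of the harmonic polynomials on the slice \cite{FM}. The operator $A$ lowers degree by one, and checking on products of eigenfunctions gives
\begin{equation}\label{commute}
KA^*=\tfrac12A^*K,\qquad AA^*-A^*A=1+O(d/n)\ \text{ on degree }d.
\end{equation}
It follows by induction that $A$ and $A^*$ are bounded on each fixed degree, uniformly in $n$. It also follows that, for $h,h'\in\ker A$ of bounded degree and norm,
\begin{equation}\label{ladder}
A(A^*)^jh=j(A^*)^{j-1}h+o(1),\qquad\langle(A^*)^ih,(A^*)^jh'\rangle=\one_{i=j}\,j!\,\langle h,h'\rangle+o(1).
\end{equation}

Multiplication by $\psi(a_v)$ equals $\partial_v+\partial_v^*+R_v$, where $R_v$ acts on coordinate $v$, kills constants and preserves the mean-zero functions. So $\sum_vR_v$ preserves degree and has norm $O(d)$ on degree $d$. On the support of $g$ we have $\sum_v\psi(a_v)=s/\sigma$. Multiply this identity by $g/\sqrt n$ and take the part of degree $d-1$, to get
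\[
Ag_d+A^*g_{d-2}=o(1).
\]
Let $h_d$ be the projection of $g_d$ onto $\ker A$. We claim that
\begin{equation}\label{shape}
g_d=\sum_{j\le d/2}\frac{(-1/2)^j}{j!}(A^*)^{2j}h_{d-2j}+o(1).
\end{equation}
Call the sum $\tilde g_d$. By \eqref{ladder} it satisfies the same recurrence as $g_d$, so by induction $A(g_d-\tilde g_d)=o(1)$. Also $g_d-\tilde g_d$ is orthogonal to $\ker A$. By \eqref{commute} the non-zero singular values of $A$ on degree $d$ are at least $1-o(1)$, and \eqref{shape} follows.

\emph{Step 3: summing over degrees.} Pass to a subsequence on which $\|h_d\|^2\to\alpha_d$ and $\langle h_d,Kh_d\rangle\to\beta_d$ for all $d$. Put $b_j=4^{-j}\binom{2j}j$, so that $\sum_jb_j\theta^{2j}=(1-\theta^2)^{-1/2}$. Since $K$ preserves $\ker A$, equations \eqref{commute}--\eqref{shape} give
\[
\|g_d\|^2\to\sum_jb_j\alpha_{d-2j},\qquad\langle g_d,Kg_d\rangle\to\sum_j4^{-j}b_j\beta_{d-2j}.
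\]
The first limit and \eqref{noise} give $\sum_d\theta^d\alpha_d\le\sqrt3/2$ for all $\theta<1$, so $\sum_d\alpha_d\le\sqrt3/2$. The second may be summed over $d$, because $|\langle g_d,Kg_d\rangle|\le2^{-d}\|g_d\|^2=O((2/3)^d)$ by \eqref{noise} with $\theta=3/4$. Hence
\[
\langle g,Kg\rangle\to\frac2{\sqrt3}\sum_d\beta_d.
\]
Now $\beta_0=0$. By transitivity the numbers $\langle g,\psi(a_v)\rangle$ are all equal, and their sum is $(s/\sigma)\E g=0$. So $h_1=g_1$ involves only eigenfunctions with negative eigenvalues, and $\beta_1\le0$. For $d\ge2$ we have $\beta_d\le\alpha_d/4$. The limit is therefore at most $1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
Let $f$ be the odd function on $D_k^V$ which describes the SWF. Whenever $a+b+c=0$, the values $f(a),f(b),f(c)$ are consistent. Checking the four consistent multisets shows that
\[
f(a)f(b)+f(b)f(c)+f(c)f(a)\le-\tfrac13\big(f(a)^2+f(b)^2+f(c)^2\big).
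\]
Draw $x,y,z$ independently for each voter, and put $(a,b,c)=(x-y,y-z,z-x)$. Integrate the inequality over the event that all three lie in $\cL_0$. With $g=f\one_{\cL_0}$, the result is $\langle g,Kg\rangle\ge\frac13\E[pg^2]$. Since $g$ is odd it has mean zero, so Lemma \ref{spectral} forces $g=0$. Thus $f=T$ on $\cL_0$.

If $a,a'\in\cL_1$ are one step of $K$ apart, then $a-a'\in\cL_0$, and consistency gives $f(a)=f(a')$. Let $\omega$ be the mean of $f$ on $\cL_1$. The function $g=(f-\omega)\one_{\cL_1}$ satisfies $\langle g,Kg\rangle=\E[pg^2]$, so it too vanishes by Lemma \ref{spectral}. Hence $\omega\in\{1,0,-1\}$, and
\begin{equation}\label{final}
f(a)=\omega\,\varphi(m(a))
\end{equation}
for all $a\in D_4^V$ with $|m(a)|\le1$.

For any other $a$, write $a=b+c$ as in Lemma \ref{split}. The margins of $b$ and $c$ do not have opposite signs, so if \eqref{final} holds for $b$ and $c$ then consistency gives it for $a$. Induction on $|m(a)|$ proves \eqref{final} on $D_4^V$. Induction on $\max_v|a_v|$ then proves it on $D_k^V$.
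\end{proof}

Together the two theorems give a statement in which $\delta$ does not depend on the electorate and no hypothesis on power is needed.

\begin{cor}\label{uniform}
Let $k\ge4$ and let $\mu$ be uniform on $\mathfrak R$. For every $\eps>0$ there is $\delta>0$ such that, for all $n\ge n_0$, every rule satisfying MIIA, N and TA with paradox probability at most $\delta$ is $\eps$-close to an unweighted Borda rule.
\end{cor}

\begin{proof}
Take a sequence of such rules with paradox probability tending to zero. If $n$ is bounded, the rules are eventually SWFs and Theorem \ref{TA} applies. If $n\to\infty$, the powers tend to zero, and N gives $\PP(f_{i,j}=W)=\PP(f_{i,j}=L)$. By Corollary \ref{maskin} the rules are $o(1)$-close to Borda rules with handicaps and a constant weight $w\in\{1,0,-1\}$. If $w=0$, the symmetry between $W$ and $L$ eventually makes the handicaps equal. Otherwise, by the central limit theorem, it makes their differences $o(\sqrt n)$, and they can be dropped.
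\end{proof}

Our methods leave small electorates and the rate of convergence open. We expect the following.

\begin{conj}
Theorem \ref{TA} holds for every $n$, and for each $k$ one may take $\delta$ polynomial in $\eps$ in Corollary \ref{uniform}.
\end{conj}

\end{document}
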